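\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Lower bounds for sparse signal detection with heterogeneous variances, one spike at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the non-asymptotic lower bound of Laurent, Loubes and Marteau for detecting a $k$-sparse mean from independent Gaussian observations with unequal variances. The additivity of noncentral chi-square laws reduces the problem to $k=1$, where Bessel's inequality suffices. No likelihood ratio of a $k$-sparse mixture is computed. The proof is self-contained and yields a stronger bound, which has the right order for every sequence of variances.
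\end{abstract}

\section{Introduction}
Suppose that one observes
\begin{equation}\label{mod}
Y_j=\theta_j+\sigma_j\epsilon_j,\qquad j\in J,
\end{equation}
with $J=\{1,\dots,N\}$ or $J=\mathbb N^*$, known noise levels $\sigma_j>0$, and independent standard Gaussian errors $\epsilon_j$. Fix integers $1\le k\le n\le\operatorname{Card}J$. The hypothesis $\theta=0$ is to be tested against alternatives in
\[
\cS_{k,n}=\bigl\{\theta:\ \theta_j=0\text{ for }j>n,\ \operatorname{Card}\{j:\theta_j\ne0\}\le k\bigr\}.
\]
For $\alpha,\beta\in(0,1)$, the minimax rate of testing $\rho_2(\cS_{k,n},\alpha,\beta)$ is the infimum of the $\rho>0$ for which some level-$\alpha$ test $\Phi$ satisfies
\[
\inf_{\theta\in\cS_{k,n},\ \|\theta\|_2\ge\rho}\PP_\theta(\Phi=1)>1-\beta .
\]
The main theorem of Laurent, Loubes and Marteau \cite[Theorem 1]{LLM} is an explicit lower bound on this rate. Our purpose is to simplify its proof with no loss in the constants.

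\medskip
The proof in \cite{LLM} follows Ingster \cite{Ing} and Baraud \cite{Bar}. It draws a support of size $k$ uniformly at random and writes the second moment of the resulting likelihood ratio in terms of the overlap of two independent supports. This hypergeometric overlap is compared with a binomial variable through a coupling from Aldous \cite{Ald}. A second prior gives the remaining term of the bound. The coupling can be replaced by the inequalities of Hoeffding \cite{Hoe} or Chv\'atal \cite{Chv}, which leaves the rest of the argument in place. The overlap method is still the standard one, see for instance \cite{CCT,KG}.

Product priors are the known alternative. One may put a spike in each of $k$ equal blocks, as in \cite{ACR}, but rounding the block size costs a constant factor. Chhor, Mukherjee and Sen \cite{CMS} found the order of $\rho_2(\cS_{k,n},\alpha,\beta)$ for all variances, using a prior with independent coordinates tuned by an implicit equation. That prior is $k$-sparse only with high probability, small values of $k$ are handled separately, and the constants are left unspecified.

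\medskip
We construct the alternative greedily. Given a test and a signal with random signs, we show that a fixed amount can be added to some $\theta_j^2$ with little gain in power, and we do so $k$ times. The same coordinate may be chosen repeatedly, and this makes every step an instance of the same one-spike problem.

The ingredients are classical. Random signs and the one-spike likelihood ratio appear in \cite{Ing,Bar}. Janssen \cite{Jan} used orthogonality to show that a test has appreciable power in few directions. The Poisson representation of noncentral chi-square laws is standard, and the variable $W_j$ below has, up to scale, the law studied by Siegel \cite{Sie}. Summing errors step by step is the usual hybrid argument, and mixtures that differ in one component are compared, for other purposes, in \cite{HNW}. To our knowledge, the use of additivity to reduce $k$ spikes to one is new.

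\medskip
Section 2 states the lower bounds. Section 3 gives a matching upper bound, which is not needed for them. All proofs are in Section 4.

As for notation, $\PP_\theta$ is the law of $Y=(Y_j)_{j\in J}$. A test is a measurable $\{0,1\}$-valued function $\Phi$ of $Y$, and it has level $\alpha$ if $\PP_0(\Phi=1)\le\alpha$. We write $\sigma_{(1)}\le\dots\le\sigma_{(n)}$ for the ordered values of $\sigma_1,\dots,\sigma_n$, and $e_1,\dots,e_n$ for the canonical basis of $\mathbb R^n$. Finally,
\[
v(t)=\cosh t-1,\qquad \Sigma_{l,k}^2=\sum_{j=l+1}^{l+k}\sigma_{(j)}^2\quad(0\le l\le n-k).
\]

\section{Lower bounds}
We begin with a bound on the power of an arbitrary test.

\begin{prop}\label{key}
In Model \eqref{mod}, let $a>0$ and
\[
H(a)=\sum_{j=1}^n\frac1{v(a/\sigma_j^2)} .
\]
For every test $\Phi$ there is $\theta\in\cS_{k,n}$ such that $\|\theta\|_2^2=ka$ and
\[
\PP_\theta(\Phi=1)\le\PP_0(\Phi=1)+\frac{k}{2\sqrt{H(a)}} .
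\]
\end{prop}

The main theorem follows by choosing $a$.

\begin{theo}\label{main}
In Model \eqref{mod}, let $\alpha,\beta>0$ satisfy $\alpha+\beta\le0.63$. For an integer $1\le D\le n\wedge k^2$, set
\[
\rho_{k,n}^2(D)=\left[\max_{0\le l\le n-k}\Sigma_{l,k}^2
\ln\left(1+\frac{n-l}{k^2}\vee\sqrt{\frac{n-l}{k^2}}\right)\right]
\vee\left(\sum_{j=n-D+1}^n\sigma_{(j)}^4\right)^{1/2}.
\]
Then every level-$\alpha$ test $\Phi$ satisfies
\[
\inf_{\theta\in\cS_{k,n},\ \|\theta\|_2\ge\rho_{k,n}(D)}\PP_\theta(\Phi=1)\le1-\beta .
\]
In particular, $\rho_2(\cS_{k,n},\alpha,\beta)\ge\rho_{k,n}(D)$.
\end{theo}

\noindent{\bf Comments:}
\begin{enumerate}
\item Theorem 1 of \cite{LLM} is the case $D=k$, under the stronger assumption $\alpha+\beta\le0.59$.
\item The gain in the constant is easy to see for unit variances. For alternatives of squared norm $ka$, the overlap method and Proposition \ref{key} bound the excess of the power over the level by
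\[
\frac12\sqrt{\Bigl(1+\frac kn\,v(a)\Bigr)^k-1}
\qquad\text{and}\qquad
\frac12\sqrt{\frac{k^2}{n}\,v(a)}
\]
respectively. The second expression keeps only the linear term of the binomial expansion.
\end{enumerate}

\section{Upper bounds}
With the largest admissible $D$, Theorem \ref{main} is optimal up to a constant.

\begin{theo}\label{upper}
In Model \eqref{mod}, let $\alpha,\beta\in(0,1)$ and $r=\rho_{k,n}(n\wedge k^2)$. Set
\[
T(y)=\sum_{j=1}^n\bigl(y_j^2-4r^2/k\bigr)_+,\qquad C=\frac{10}{\sqrt\alpha}+\frac{48}\beta .
\]
The test that rejects when $T(Y)>\EE_0T(Y)+5r^2/\sqrt\alpha$ has level $\alpha$. Its power is at least $1-2\beta/3$ at every $\theta\in\cS_{k,n}$ with $\|\theta\|_2^2\ge Cr^2$. Consequently, when $\alpha+\beta\le0.63$,
\[
r^2\le\rho_2^2(\cS_{k,n},\alpha,\beta)\le Cr^2 .
\]
\end{theo}

\noindent{\bf Comments:}
\begin{enumerate}
\item The order of the minimax rate is due to \cite{CMS}, where it is expressed through the root of an equation. Theorem \ref{upper} shows that it is also given by the formula of \cite{LLM}, once the last sum runs over the $n\wedge k^2$ largest variances instead of the $k$ largest.
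\item The statistic $T$ is a variant of the thresholded sums of squares used in \cite{CCT,CMS}.
\end{enumerate}

\section{Proofs}
\subsection{Proof of the lower bounds}
\subsubsection{Proof of Proposition \ref{key}}
For $\lambda\in[0,\infty)^n$, let $\QQ_\lambda$ be the law of $Y$ when $\theta_j=\pm\sqrt{\lambda_j}$ for $j\le n$, with independent fair signs, and $\theta_j=0$ for $j>n$. Thus $\QQ_0=\PP_0$. Put
\[
\pi(\lambda)=\QQ_\lambda(\Phi=1),\qquad\delta=\frac1{2\sqrt{H(a)}} .
\]

\noindent{\bf One spike.}
With $t_j=a/\sigma_j^2$, the density of $\QQ_{ae_j}$ with respect to $\PP_0$ is
\[
1+g_j=e^{-t_j/2}\cosh\bigl(\sqrt{t_j}\,Y_j/\sigma_j\bigr).
\]
Under $\PP_0$ the $g_j$ are independent and centred, hence orthogonal, and
$\EE_0g_j^2=e^{-t_j}(1+e^{2t_j})/2-1=v(t_j)$. Let $f$ be any measurable function of $Y$ with values in $[0,1]$. Bessel's inequality for $f-\frac12$ gives
\[
\sum_{j=1}^n\frac{(\EE_0[fg_j])^2}{v(t_j)}\le\frac14 .
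\]
So $\EE_0[fg_j]\le\delta$ for at least one $j$. In other words,
\begin{equation}\label{one}
\min_{j\le n}\int f\,d\QQ_{ae_j}\le\int f\,d\QQ_0+\delta .
\end{equation}

\noindent{\bf One more spike.}
Fix $\lambda$. We describe a randomization of the data that turns $\QQ_\mu$ into $\QQ_{\lambda+\mu}$ for all $\mu\in[0,\infty)^n$ at once. Under $\QQ_\mu$, for $j\le n$ and $u\ge0$, a Gaussian integral gives
\[
\EE e^{-uY_j^2}=(1+2u\sigma_j^2)^{-1/2}\exp\Bigl(-\frac{\mu_ju}{1+2u\sigma_j^2}\Bigr).
\]
Let $M_j$ be Poisson with mean $\lambda_j/(2\sigma_j^2)$, and let $W_j$ be the sum of the squares of $2M_j$ independent $\mathcal N(0,\sigma_j^2)$ variables. Then
\[
\EE e^{-uW_j}=\EE(1+2u\sigma_j^2)^{-M_j}=\exp\Bigl(-\frac{\lambda_ju}{1+2u\sigma_j^2}\Bigr).
\]
Set $Y_j'=\pm(Y_j^2+W_j)^{1/2}$ for $j\le n$ and $Y_j'=Y_j$ for $j>n$, where the fair signs, the $W_j$ and $Y$ are all independent. Multiplying the two Laplace transforms shows that $(Y_j')^2$ has the law of $Y_j^2$ under $\QQ_{\lambda+\mu}$. The coordinates of $Y'$ are independent and symmetric, so $Y'$ has law $\QQ_{\lambda+\mu}$.

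The function $f(y)=\PP(\Phi(Y')=1\mid Y=y)$ does not depend on $\mu$, and $\int f\,d\QQ_\mu=\pi(\lambda+\mu)$. For this $f$, inequality \eqref{one} reads
\begin{equation}\label{step}
\min_{j\le n}\pi(\lambda+ae_j)\le\pi(\lambda)+\delta .
\end{equation}

\noindent{\bf Conclusion.}
Start from $0$ and apply \eqref{step} $k$ times. The resulting $\lambda$ has at most $k$ non-zero coordinates, their sum is $ka$, and $\pi(\lambda)\le\pi(0)+k\delta$. Since $\pi(\lambda)$ is the average of $\PP_\theta(\Phi=1)$ over the signs in $\theta_j=\pm\sqrt{\lambda_j}$, some choice of signs gives the required $\theta$.\hfill$\square$

\subsubsection{Proof of Theorem \ref{main}}
The function $G(w)=1/v(w^{-1/2})$ is convex on $(0,\infty)$. Indeed, with $s=w^{-1/2}$,
\[
G'(w)=\frac{s^3\sinh s}{2v(s)^2},\qquad
\frac d{ds}\ln\frac{s^3\sinh s}{2v(s)^2}=\frac3s-\frac{2+\cosh s}{\sinh s}\le0,
\]
because $3\sinh s\le s(2+\cosh s)$ term by term in the power series.

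For $1\le m\le n$, let $R_m=\bigl(\frac1m\sum_{j=n-m+1}^n\sigma_{(j)}^4\bigr)^{1/2}$ be the quadratic mean of the $m$ largest variances. For $t>0$, Jensen's inequality gives
\[
H(tR_m)\ge\sum_{j=n-m+1}^nG\Bigl(\frac{\sigma_{(j)}^4}{t^2R_m^2}\Bigr)\ge m\,G(t^{-2})=\frac m{v(t)} .
\]
By Proposition \ref{key}, there is therefore $\theta\in\cS_{k,n}$ with
\begin{equation}\label{final}
\|\theta\|_2^2=ktR_m,\qquad\PP_\theta(\Phi=1)\le\alpha+\frac12\sqrt{\frac{v(t)}x},
\qquad\text{where }x=\frac m{k^2}.
\end{equation}
Each term of $\rho_{k,n}^2(D)$ corresponds to one choice of $(m,t)$.
\begin{itemize}
\item Take $m=n-l$ and $t=\ln(1+u)$, where $u=x\vee\sqrt x$. Then
\[
v(t)=\frac{u^2}{2(1+u)}\le\frac{u\wedge u^2}2=\frac x2 .
\]
The quadratic mean of $\sigma_{(l+1)}^2,\dots,\sigma_{(n)}^2$ is at least the average of the $k$ smallest of them, so $ktR_m\ge t\,\Sigma_{l,k}^2$.
\item Take $m=D$ and $t=\sqrt x\le1$. The power series of $v$ gives $v(t)\le v(1)\,x$, and $ktR_m=\bigl(\sum_{j=n-D+1}^n\sigma_{(j)}^4\bigr)^{1/2}$.
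\end{itemize}
In both cases $v(t)/x\le\cosh1-1<0.544<0.74^2$. The power in \eqref{final} is thus less than $\alpha+0.37\le1-\beta$. Choosing the largest term proves the theorem.\hfill$\square$

\subsection{Proof of the upper bound}
Let $\tau=4r^2/k$ and $\xi_j=\sigma_j\epsilon_j$, and let $s_1\ge\dots\ge s_n$ be the variances $\sigma_1^2,\dots,\sigma_n^2$ in decreasing order. The tail bound $\PP(\xi_j^2>z)\le e^{-z/(2\sigma_j^2)}$ gives
\[
\operatorname{Var}T(\xi)\le\sum_{j=1}^n\int_0^\infty2z\,\PP(\xi_j^2>\tau+z)\,dz
\le8\sum_{m=1}^ns_m^2e^{-\tau/(2s_m)} .
\]
In the last sum, the terms with $m\le k^2$ add up to at most $r^4$. For $m>k^2$, the choice $l=n-m$ in the definition of $r$ shows that $s_m\ln(1+m/k^2)\le r^2/k$. Hence $s_m\le r^2/(k\ln2)$ and $e^{-\tau/(2s_m)}\le k^4/m^2$. As $\sum_{m>k^2}m^{-2}\le k^{-2}$, we obtain
\[
\operatorname{Var}T(\xi)\le8\bigl(1+(\ln2)^{-2}\bigr)r^4\le25r^4 .
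\]
By Chebyshev's inequality, the test has level $\alpha$.

Now let $\theta\in\cS_{k,n}$ satisfy $\|\theta\|_2^2\ge Cr^2$. Off the support of $\theta$ we have $Y_j=\xi_j$. On the support, $(Y_j^2-\tau)_+-(\xi_j^2-\tau)_+\ge Y_j^2-\tau-\xi_j^2$. Summing over $j$,
\[
T(Y)\ge T(\xi)+\|\theta\|_2^2+2\langle\theta,\xi\rangle-4r^2 .
\]
Since $s_1\le r^2$, the variance of $2\langle\theta,\xi\rangle$ is at most $4r^2\|\theta\|_2^2$. Chebyshev's inequality yields
\[
\PP\Bigl(2\langle\theta,\xi\rangle<-\tfrac12\|\theta\|_2^2\Bigr)\le\frac{16}C\le\frac\beta3,
\qquad
\PP\Bigl(T(\xi)<\EE T(\xi)-5r^2\sqrt{3/\beta}\Bigr)\le\frac\beta3 .
\]
Outside these two events,
\[
T(Y)-\EE T(\xi)\ge\Bigl(\frac C2-4-5\sqrt{3/\beta}\Bigr)r^2>\frac{5r^2}{\sqrt\alpha},
\]
so the test rejects. Together with Theorem \ref{main}, this proves Theorem \ref{upper}.\hfill$\square$

\end{document}
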